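\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\sht}{ht}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
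\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Artin invariant and non-splitting index]{A short proof of the formula for the Artin invariant of smooth K3 hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takamatsu and Yoshikawa described the Artin invariant of a smooth K3 hypersurface through the non-splitting index of its equation. We give a short proof of their theorem that uses neither moduli spaces nor Fedder-type criteria, and we remove the truncation at $10$ from its statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $p>0$, and let $\sht(X)$ be the height of its formal Brauer group.
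Surfaces of infinite height are called supersingular.
Their N\'eron--Severi lattices have rank $22$ and discriminant $-p^{2\sigma(X)}$, where $1\le\sigma(X)\le10$ is the Artin invariant.
For a primitive polarization $L$ on such a surface, Ogus \cite{Ogu01} introduced the variant
\begin{equation}\label{eq:tau}
\tau(X,L)=
\begin{cases}
\sigma(X)-1 & \text{if $p\mid (L\cdot L')$ for all $L'\in\NS(X)$},\\
\sigma(X) & \text{otherwise}
\end{cases}
\end{equation}
(see Remark~\ref{rmk:tau}).
For surfaces of finite height one puts $\tau(X,L)=\infty$.

Yobuko \cite{Yob19} showed that quasi-$F$-splittings detect the height, and Kawakami, Takamatsu and Yoshikawa \cite{KTY22} turned this into a formula for hypersurfaces.
To detect the Artin invariant, Takamatsu and Yoshikawa \cite{TY26} attached to a polynomial $f\in A:=k[x_0,\ldots,x_3]$ the \emph{non-splitting index} $\ns(f)$.
It is the least $n\ge1$ for which the pair
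\[
\Bigl(A,\ \bigl(1-\tfrac{2}{p^n}\bigr)\ddiv(f)\Bigr)
\]
fails to be $n$-quasi-$F$-split, and it is $\infty$ if there is no such $n$.
Our purpose is to give a direct proof of their main theorem, in the following sharper form.

\begin{theoremA}[Theorem~\ref{thm:main}]\label{intro:main}
Let $X=(f=0)$ be a smooth quartic surface in $\P^3_k$ or a smooth sextic surface in $\P_k(1,1,1,3)$. Then
\[
\ns(f)=\tau(X,\cO(1)).
\]
\end{theoremA}

The statement in \cite[Theorems~A and~4.14]{TY26} is that $\tau(X,\cO(1))=\min\{\ns(f),10\}$ if $X$ is supersingular, and that $\ns(f)=\infty$ exactly when it is not.
Theorem~\ref{intro:main} contains this statement, and shows in addition that finite values $\ns(f)>10$ do not occur.

The proof in \cite{TY26} works in families.
A Fedder-type criterion for pairs relates $\ns(f)$ to the Jacobian matrix of certain explicit polynomials.
These are shown to define the height strata in the space of equations, that space is shown to be smooth over the moduli stack, and Ogus's description of the singular loci of the strata \cite[Theorem~15]{Ogu01} finishes the argument.
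We use none of these steps, nor the theorems of \cite{Yob19} and \cite{KTY22}.

Instead we stay on the surface $X$.
Let $B_n\subset\Omega^1_X$ be the sheaf of forms killed by $n$ iterations of the Cartier operator.
We show that each side of Theorem~\ref{intro:main} is the least $n$ for which
\begin{equation}\label{eq:key}
H^1(X,B_n)\longrightarrow H^1(X,\Omega^1_X)/k\,c_1(\cO(1))
\end{equation}
is not injective.
For $\ns(f)$, the point is that the coefficient $1-2/p^n$ gives rise to an extension of $W_n\cO_X$ by the conormal bundle, and that this extension is a pullback of the conormal sequence.
For $\tau$, it is a dimension count in $\NS(X)\otimes k$.
The same argument covers all $p$ and both ambient spaces.

Writing \eqref{eq:key} in \v{C}ech cohomology also recovers, for K3 surfaces, the explicit formula of \cite[Theorem~B]{TY26}.
It involves the coefficient vector $v_f$ of $f$, a row vector $\lambda$ and a square matrix $T$, all recalled in Section~\ref{sec:formula}.
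Over the prime field it reads as follows.

\begin{theoremA}[Theorem~\ref{thm:formula}]\label{intro:formula}
In Theorem~\ref{intro:main}, suppose that $f$ has coefficients in $\F_p$.
Then $\sht(X)$ is the infimum of the $n\ge1$ with $\lambda T^{n-1}v_f\ne0$.
If $X$ is supersingular, then $\tau(X,\cO(1))$ is the least $n$ for which $\lambda,\lambda T,\ldots,\lambda T^{n-1}$ are linearly dependent.
\end{theoremA}

Section~\ref{sec:cartier} fixes notation and recalls the sheaves $B_n$.
In Section~\ref{sec:ns} we compare the map \eqref{eq:key} with $\ns(f)$, and in Section~\ref{sec:artin} we compare it with $\tau$, which completes the proof of Theorem~\ref{intro:main}.
Section~\ref{sec:formula} is a supplement containing Theorem~\ref{intro:formula} and an example.

\begin{remark}
Several ideas below come from earlier work.
The study of quasi-$F$-splittings by means of Serre's exact sequence and duality is due to Yobuko \cite{Yob19}, and was developed for pairs in \cite{KTTWYY25}.
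For $n=1$, the map $\wt F$ of Section~\ref{sec:ns} is the Frobenius map to a thickening of $X$ used by Bhatt and Singh \cite{BS15}.
Lemma~\ref{lem:K} belongs to Ogus's theory of characteristic subspaces \cite[Section~3]{Ogu79}; we include a proof that covers $p=2$.
The closest precedent for Section~\ref{sec:artin} is the work of van der Geer and Katsura \cite[Sections~9--11]{GK00}, who study the map $H^1(B_n)\to H^1(\Omega^1_X)$ and relate it to $\sigma(X)$ through $\NS(X)\otimes k$ (see also Nygaard \cite{Nyg80}).
Our count is a polarized version of theirs, and we give it in full.
What is new is the link with $\ns(f)$, namely Proposition~\ref{prop:pullback} and Theorem~\ref{thm:ns}.
\end{remark}

\section{Cartier operator on K3 hypersurfaces}\label{sec:cartier}

In this section, we set up the notation and prove two elementary lemmas.
Throughout, the infimum of the empty set is $\infty$.

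\begin{notation}\label{not:X}
Grade $A=k[x_0,\ldots,x_3]$ by $\deg(x_i)=q_i$, where $(q_0,\ldots,q_3)$ is $(1,1,1,1)$ or $(1,1,1,3)$.
Put
\[
q:=q_0+\cdots+q_3,\qquad \m:=(x_0,\ldots,x_3),\qquad P:=\Proj A.
\]
Let $f\in A_q$ define a smooth surface $X\subset P$.
Put $I:=fA$, and let $\cI\subset\cO_P$ be the ideal sheaf of $X$.
As a smooth Cartier divisor, $X$ lies in the smooth locus of $P$, which is the union of the $D_+(x_i)$ with $q_i=1$.
Thus $X$ is a K3 surface and $L:=\cO_X(1)$ is an ample line bundle.
Since $A/I$ is Cohen--Macaulay, $H^1(X,L^j)=0$ for all $j\in\Z$.
\end{notation}

\begin{notation}\label{not:B}
Write $\Omega_X$ for $\Omega^1_X$, and let $Z\subset\Omega_X$ be the sheaf of closed forms.
The Cartier operator $C\colon Z\to\Omega_X$ is a $p^{-1}$-linear surjection with kernel $d\cO_X$.
Put $B_0:=0$ and $B_{n+1}:=C^{-1}(B_n)$.
These are sheaves of $k$-subspaces of $Z$, and there are exact sequences
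\begin{equation}\label{eq:BB}
0\to B_m\to B_{m+n}\xrightarrow{C^m}B_n\to0.
\end{equation}

Let $F$, $V$ and $R$ be the Frobenius, Verschiebung and restriction maps on Witt vectors.
By Serre \cite{Ser58} (see also \cite[Section~6]{GK00}), on any smooth variety the map
\[
s(a_0,\ldots,a_{n-1}):=\sum_{i=0}^{n-1}a_i^{p^{n-1-i}-1}\,da_i
\]
is additive and gives an exact sequence
\begin{equation}\label{eq:serre}
0\to W_n\cO_X\xrightarrow{F}W_n\cO_X\xrightarrow{s}B_n\to0.
\end{equation}
We have $H^0(W_n\cO_X)=W_n(k)$ and $H^1(W_n\cO_X)=0$.
Hence $H^0(B_n)=0$, and the connecting map $\delta_n\colon H^1(B_n)\to H^2(W_n\cO_X)$ is injective with image $\Ker(F)$.
The identity $C^{n-1}s=dR^{n-1}$ gives
\begin{equation}\label{eq:delta}
R^{n-1}\delta_n=\delta_1C^{n-1}.
\end{equation}
We use the height only through the standard formula
\begin{equation}\label{eq:height}
\dim H^1(B_n)=\min\{n,\sht(X)-1\}
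\end{equation}
of \cite[Theorem~6.2]{GK00}, which comes from the identification of $H^2(W\cO_X)$ with the Cartier module of the formal Brauer group.
\end{notation}

\begin{notation}\label{not:S}
We denote by $\iota$ the maps from $H^1(Z)$ and $H^1(B_n)$ to $H^1(\Omega_X)$ induced by inclusion.
Put $N:=\NS(X)=\operatorname{Pic}(X)$ and $N_k:=N\otimes_\Z k$, and define $\varphi\colon N_k\to N_k$ by $\varphi(v\otimes a):=v\otimes a^p$.
Let
\[
c\colon N_k\to H^1(Z)
\]
be the $k$-linear map induced by $\dlog\colon\cO_X^\times\to Z$.
Since $C$ fixes logarithmic forms,
\begin{equation}\label{eq:Cc}
Cc\varphi=\iota c.
\end{equation}
Finally, put
\[
\ell:=\iota c(L),\qquad
Y_n:=\iota H^1(B_n),\qquad
S_n:=\{\beta\in H^1(B_n)\mid \iota\beta\in k\ell\}.
\]
Thus $S_n$ is the kernel of \eqref{eq:key}.
\end{notation}

\begin{lemma}\label{lem:lift}
Let $n\ge0$.
If $z\in H^1(Z)$ and $\beta\in H^1(B_n)$ satisfy $Cz=\iota\beta$, then $z$ is the image of a class $\beta'\in H^1(B_{n+1})$ with $C\beta'=\beta$.
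In particular, $Y_{n+1}=\iota(C^{-1}Y_n)$, where the preimage is taken in $H^1(Z)$.
\end{lemma}

\begin{proof}
Take cohomology of the exact sequence
\[
0\to B_{n+1}\xrightarrow{(1,C)}Z\oplus B_n\xrightarrow{(C,-1)}\Omega_X\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:euler}
The class $\ell$ is nonzero and spans the image of $H^1(\Omega_P|_X)\to H^1(\Omega_X)$.
\end{lemma}

\begin{proof}
Consider the Euler sequence
\[
0\to\Omega_P|_X\to\bigoplus_{i=0}^3L^{-q_i}\,dx_i\to\cO_X\to0,\qquad dx_i\mapsto q_ix_i.
\]
The middle term has no $H^0$ or $H^1$, and $1$ lifts to $dx_i/x_i$ on $D_+(x_i)$ when $q_i=1$.
So $H^1(\Omega_P|_X)$ is a line, spanned by the cocycle $\dlog(x_j/x_i)$.
It injects into $H^1(\Omega_X)$ because $H^1(\cI/\cI^2)=H^1(L^{-q})=0$.
\end{proof}

\section{Non-splitting index and differential forms}\label{sec:ns}

In this section, we express $\ns(f)$ in terms of the spaces $S_n$.

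\begin{definition}[{\cite{KTTWYY25}, \cite[Definition~3.1]{TY26}}]
Put $D_n:=(1-2/p^n)\ddiv(f)$ and
\[
W_n(A)(pD_n):=\{(a_0,\ldots,a_{n-1})\in W_n(\Frac A)\mid \ddiv(a_i)+p^{i+1}D_n\ge0\text{ for all }i\}.
\]
The pair $(A,D_n)$ is \emph{$n$-quasi-$F$-split} if there is a $W_n(A)$-linear map
\[
F_*W_n(A)(pD_n)\to A
\]
sending $1$ to $1$.
The index $\ns(f)$ is the infimum of the $n\ge1$ for which no such map exists.
\end{definition}

This is the condition in \cite[Remark~3.2]{TY26}, by the universal property of the pushout used there.
The next proof shows that it is unchanged if $A$ is replaced by $A_\m$.

Let $W_n(I)\subset W_n(A)$ be the ideal of vectors with all entries in $I$.
The integer part of $p^{i+1}(1-2/p^n)$ is $p^{i+1}-1$ for $i\le n-2$, and $p^n-2$ for $i=n-1$.
Hence multiplication by the Teichm\"uller element $[f^p]$ identifies $W_n(A)(pD_n)$ with the ideal
\[
J_n:=\{(a_0,\ldots,a_{n-1})\in W_n(I)\mid a_{n-1}\in I^2\}.
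\]
Define $\cJ_n\subset W_n\cI\subset W_n\cO_P$ in the same way.
Since $F(W_n\cI)\subset\cJ_n$, Frobenius induces a map of sheaves on $X$
\[
\wt F\colon W_n\cO_X\to\cW_n:=W_n\cO_P/\cJ_n.
\]

\begin{lemma}\label{lem:duality}
The pair $(A,D_n)$ fails to be $n$-quasi-$F$-split if and only if there is a class $\xi\in H^2(W_n\cO_X)$ with $\wt F\xi=0$ and $R^{n-1}\xi\ne0$.
\end{lemma}

\begin{proof}
From $p(a_0,\ldots,a_{n-1})=(0,a_0^p,\ldots,a_{n-2}^p)$ we get $pW_n(A)=FVW_{n-1}(A)$ and $pJ_n=FVW_{n-1}(I)$.
So $Q:=F_*(J_n/pJ_n)$ is a finitely generated $A$-module, and $F$ induces an $A$-linear map
\[
\Phi\colon I=W_n(I)/VW_{n-1}(I)\to Q,\qquad f\mapsto[f^p].
\]
Every homomorphism $F_*J_n\to A$ kills $pJ_n$.
Hence the pair is $n$-quasi-$F$-split if and only if $\Hom_A(Q,A)\to\Hom_A(I,A)$ is surjective.

Give $W_n(A)$ its usual $\Z[1/p]$-grading, in which $(a_0,\ldots,a_{n-1})$ has degree $e$ when $a_i\in A_{p^ie}$ for all $i$, and let $F_*$ divide degrees by $p$.
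Then $\Phi$ is graded, so surjectivity can be tested at $\m$.
By local duality it is equivalent to the injectivity of $\Phi\colon H^4_\m(I)\to H^4_\m(Q)$.
This in turn can be tested on the socle $H^4_\m(I)_0\simeq H^4_\m(A)_{-q}$.

Compute local cohomology by the \v{C}ech complex of $x_0,\ldots,x_3$.
For $I$, $W_n(I)$ and $J_n$, the degree zero part of $H^4_\m$ is then $H^3(P,-)$ of $\cI$, $W_n\cI$ and $\cJ_n$, respectively.
Since $H^4_\m$ is right exact, we obtain a commutative diagram with exact rows
\[
\begin{tikzcd}
H^3(W_{n-1}\cI)\arrow[r,"V"]\arrow[d,equal] & H^3(W_n\cI)\arrow[r,"R^{n-1}"]\arrow[d,"F"] & H^3(\cI)\arrow[r]\arrow[d,"\Phi"] & 0\\
H^3(W_{n-1}\cI)\arrow[r,"FV"] & H^3(\cJ_n)\arrow[r] & H^4_\m(Q)_0\arrow[r] & 0.
\end{tikzcd}
\]
Thus a class in $H^3(\cI)$ is killed by $\Phi$ if and only if it has a lift to $H^3(W_n\cI)$ killed by the middle arrow.
Finally, $H^i(P,W_n\cO_P)=0$ for $i>0$.
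So the connecting maps identify the middle arrow with $\wt F\colon H^2(W_n\cO_X)\to H^2(\cW_n)$, compatibly with $R^{n-1}$.
\end{proof}

\begin{proposition}\label{prop:pullback}
The kernel of $\wt F\colon H^2(W_n\cO_X)\to H^2(\cW_n)$ is $\delta_n(S_n)$.
\end{proposition}

\begin{proof}
Since $P$ is smooth along $X$, we have Serre's map $s\colon W_n\cO_P\to\Omega_P|_X$.
For $a\in W_n\cI$, all terms of $s(a)$ but the last vanish, so $s(a)=da_{n-1}$.
Hence $s$ kills $\cJ_n$ and maps $W_n\cI/\cJ_n$ isomorphically onto the conormal bundle:
\[
\begin{tikzcd}
0\arrow[r] & W_n\cI/\cJ_n\arrow[r]\arrow[d,"\simeq"] & \cW_n\arrow[r]\arrow[d,"s"] & W_n\cO_X\arrow[r]\arrow[d,"s"] & 0\\
0\arrow[r] & \cI/\cI^2\arrow[r,"d"] & \Omega_P|_X\arrow[r] & \Omega_X\arrow[r] & 0.
\end{tikzcd}
\]
Therefore $\cW_n=W_n\cO_X\times_{\Omega_X}\Omega_P|_X$.
In these terms $\wt F=(F,0)$, because $sF=0$.
Put $\wt B_n:=B_n\times_{\Omega_X}\Omega_P|_X$.
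The pullback of \eqref{eq:serre} along $\wt B_n\to B_n$ is then
\[
0\to W_n\cO_X\xrightarrow{\wt F}\cW_n\to\wt B_n\to0.
\]
So the kernel in question is $\delta_n$ of the image of $H^1(\wt B_n)\to H^1(B_n)$.
By the exact sequence
\[
0\to\wt B_n\to B_n\oplus\Omega_P|_X\to\Omega_X\to0
\]
and Lemma~\ref{lem:euler}, this image is $S_n$.
\end{proof}

\begin{theorem}\label{thm:ns}
We have $\ns(f)=\inf\{n\ge1\mid S_n\ne0\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:duality}, Proposition~\ref{prop:pullback} and \eqref{eq:delta}, the pair $(A,D_n)$ fails to be $n$-quasi-$F$-split exactly when $C^{n-1}\colon S_n\to H^1(B_1)$ is nonzero.
By \eqref{eq:BB}, the kernel of this map is the image of $S_{n-1}$.
Since $S_0=0$, the map is nonzero for the first time at the first $n$ with $S_n\ne0$.
\end{proof}

\section{Comparison with the Artin invariant}\label{sec:artin}

It remains to compute the spaces $S_n$.

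\subsection{Surfaces of finite height}

\begin{proposition}\label{prop:finite}
If $h:=\sht(X)$ is finite, then $S_n=0$ for all $n$.
\end{proposition}

\begin{proof}
Let $\beta\in S_n$, say $\iota\beta=a\ell$.
Lemma~\ref{lem:lift}, applied to $z=a^pc(L)$, gives $\beta'\in S_{n+1}$ with $C\beta'=\beta$.
Iterating, we get $S_n\subset C^hH^1(B_{h+n})$.
Since $H^0(B_n)=0$, the sequence
\[
0\to H^1(B_h)\to H^1(B_{h+n})\xrightarrow{C^h}H^1(B_n)
\]
is exact.
Its first two spaces have dimension $h-1$ by \eqref{eq:height}, so $C^h=0$.
\end{proof}

\subsection{Supersingular surfaces}

In this subsection $X$ is supersingular, and we write $\sigma:=\sigma(X)$, $\tau:=\tau(X,L)$ and $W:=W(k)$.
We use three standard facts, valid for every $p$.
\begin{enumerate}
\item[(a)] The lattice $N$ has rank $22$, and $N^\vee/N\simeq(\Z/p)^{2\sigma}$ with $\sigma\ge1$.
See \cite{Art74} and \cite[Chapter~17, Section~2]{Huy16}.
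The assertion on the rank, which is already needed to define $\sigma$, is the Tate conjecture \cite{MP15,KM16}.
\item[(b)] The module $H:=H^2_{\mathrm{cris}}(X/W)$ is a unimodular $W$-lattice of rank $22$ with $H/pH=H^2_\dR(X)$.
The crystalline Chern class $N\to H$ preserves the pairings and lifts the de Rham Chern class \cite{Del81}.
\item[(c)] The maps $N/pN\to H^1(Z)\to H^2_\dR(X)$ are injective.
See \cite[Corollary~1.4]{Ogu79} and \cite[Proposition~7.1]{GK00}.
\end{enumerate}

Let $N_0:=(pN^\vee/pN)\otimes k$ be the radical of the intersection form on $N_k$.
It is $\varphi$-stable of dimension $2\sigma$, and \eqref{eq:tau} says precisely that
\begin{equation}\label{eq:dim-tau}
\dim(N_0+kL)=\sigma+\tau+1.
\end{equation}

\begin{remark}\label{rmk:tau}
In \cite{Ogu01} and \cite{TY26}, the first case of \eqref{eq:tau} is phrased as $c_1^{\dR}(L)\in E_\sigma$, for a certain subspace $E_\sigma\subset H^2_\dR(X)$.
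By \cite[Lemma~5]{Ogu01} and (a), this subspace is the orthogonal complement of the Chern classes of line bundles, as recalled in \cite[Remark~4.7]{TY26}.
So the two formulations agree.
\end{remark}

\begin{lemma}\label{lem:K}
The space $K:=\Ker(c)$ has dimension $\sigma$, and $N_0$ is the smallest $\varphi$-stable subspace of $N_k$ containing it.
\end{lemma}

\begin{proof}
Put $N_W:=N\otimes W$.
By (a) and (b), we have $pN_W^\vee\subset N_W\subset H\subset N_W^\vee$.
By (c), $K$ is the kernel of $N_W/pN_W\to H/pH$, so
\[
K=pH/pN_W\subset pN_W^\vee/pN_W=N_0.
\]
The bilinear form $p^{-1}(v\cdot w)\bmod p$ on $N_0$ is nondegenerate and defined over $\F_p$.
For this form, $H^\vee=H$ means that $K^\perp=K$.
Hence $\dim K=\sigma$.
If $M$ is a $\varphi$-stable subspace with $K\subset M\subset N_0$, then $M^\perp\subset K$ is $\varphi$-stable, and so is spanned by elements of $N/pN$.
By (c) it is zero, that is, $M=N_0$.
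\end{proof}

\begin{proposition}\label{prop:supersingular}
For every $n\ge0$, we have $\dim S_n=\max\{0,\,n+1-\tau\}$.
\end{proposition}

\begin{proof}
The kernels of the two maps $\iota,C\colon H^1(Z)\to H^1(\Omega_X)$ have dimension at most one.
Indeed, they are quotients of $H^0(d\Omega_X)\subset H^0(\Omega^2_X)$ and of $H^1(B_1)$, respectively.

Put $U:=\Ker(\iota c)$, so that $\dim U\le\sigma+1$.
By \eqref{eq:Cc}, $U$ contains both $K$ and $\varphi^{-1}K$, and these are distinct by Lemma~\ref{lem:K}.
Hence
\[
U=K+\varphi^{-1}K\subset N_0,\qquad \dim U=\sigma+1.
\]
The space $c(\varphi U)$ is nonzero because $\dim U>\dim K$, and $C$ kills it by \eqref{eq:Cc}.
So $\Ker(C)=c(\varphi U)$.
Using \eqref{eq:Cc} once more, we get $C^{-1}(\iota c(M))=c(\varphi M)$ for every subspace $M\supset U$ of $N_k$.
Starting from $Y_0=0$, Lemma~\ref{lem:lift} now gives by induction
\[
Y_n=\iota c(U+\varphi U+\cdots+\varphi^nU).
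\]

Put $M_n:=kL+U+\varphi U+\cdots+\varphi^nU$.
Since $\ell\ne0$, we have $\dim M_0=\sigma+2$.
Moreover $M_n/M_0\simeq(Y_n+k\ell)/k\ell\simeq H^1(B_n)/S_n$, so \eqref{eq:height} yields
\[
\dim M_n=\sigma+2+n-\dim S_n.
\]
On the other hand, $M_{n+1}=M_n+\varphi M_n$.
The quotient $M_{n+1}/M_n$ has dimension at most one, since the hyperplane $\varphi^nK$ of $\varphi^{n+1}U$ lies in $M_n$.
Thus $\dim M_n$ grows by exactly one at each step until $M_n$ is $\varphi$-stable, and from then on $M_n=N_0+kL$ by Lemma~\ref{lem:K}.
By \eqref{eq:dim-tau},
\[
\dim M_n=\min\{\sigma+2+n,\ \sigma+\tau+1\}.
\]
Comparing the two expressions for $\dim M_n$ gives the result.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
In the setting of Notation~\ref{not:X}, we have $\ns(f)=\tau(X,L)$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:finite} and~\ref{prop:supersingular}, $S_n\ne0$ if and only if $n\ge\tau(X,L)$.
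Now apply Theorem~\ref{thm:ns}.
\end{proof}

\section{Formula for the Artin invariant}\label{sec:formula}

In this section, we write the map \eqref{eq:key} in coordinates.
We keep Notation~\ref{not:X}, and $X$ may have any height.
The formula for $\ns(f)$ in \cite[Theorem~3.11]{TY26} also covers singular and higher-dimensional hypersurfaces, which we do not treat.

\begin{notation}
For a Laurent polynomial $g=\sum g_i$, written as a sum of terms with distinct monomials, let $\Delta(g)$ be the value at $(g_i)$ of the integral polynomial $\bigl((\sum t_i)^p-\sum t_i^p\bigr)/p$.
Put $x:=x_0x_1x_2x_3$.
On the space $H^4_\m(A)_{-2q}$, define
\[
\Theta(e):=f^{p-2}\Delta(f)F(e),\qquad e_1:=[f^{p-2}/x^p],\qquad e_{n+1}:=\Theta(e_n).
\]

This space is dual to $A_q$ under multiplication into $H^4_\m(A)_{-q}=k[1/x]$.
Let $\mu_1,\ldots,\mu_m$ be the monomials of degree $q$, let $v_f$ be the column of coefficients of $f$, and let $r_n$ be the row of coordinates of $e_n$, defined by $\mu_ie_n=r_{n,i}[1/x]$.
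Thus $fe_n=(r_nv_f)[1/x]$.
Let $u\colon F_*A\to A$ be the projection onto the member $x^{p-1}$ of the monomial basis, and define $\lambda$ and $T$ by
\[
\lambda_j:=u(f^{p-2}\mu_j),\qquad \sum_iT_{ij}\mu_i:=u(f^{p-2}\Delta(f)\mu_j).
\]
For $g\in A_{(2p-1)q}$, a check on monomials shows that $u(g)e=a[1/x]$ implies $gF(e)=a^p[1/x]$.
Hence, with $F$ acting on entries,
\[
r_1=F(\lambda),\qquad r_{n+1}=F(r_nT).
\]
If $f$ has coefficients in $\F_p$, then $r_n=\lambda T^{n-1}$.
\end{notation}

Identify $H^3(P,\cI^j)$ with $H^4_\m(A)_{-jq}$ through division by $f^j$, and consider the composite of connecting maps
\[
\gamma\colon H^1(\Omega_X)\to H^2(\cI/\cI^2)\to H^3(\cI^2)=H^4_\m(A)_{-2q}.
\]
The second map is injective because $H^2(\cI)=0$, and its image is killed by $f$.
So $\Ker(\gamma)=k\ell$ by Lemma~\ref{lem:euler}.

\begin{lemma}\label{lem:cech}
\begin{enumerate}
\item We have $\sht(X)\ge2$ if and only if $fe_1=0$. In this case $\gamma(Y_1)=ke_1$.
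\item Suppose that $\sht(X)\ge2$, and let $\alpha\in H^1(\Omega_X)$.
Then $\alpha\in CH^1(Z)$ if and only if $f\Theta(\gamma\alpha)=0$.
In this case there is $z\in H^1(Z)$ with $Cz=\alpha$ and $\gamma\iota z=-\Theta(\gamma\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \v{C}ech cochains for the cover $\{D_+(x_i)\}$ of $P$, with coboundary $\partial$.
We compute with forms in the localizations of $\Omega_A$, and write $\equiv$ for congruence modulo $f$; by the Euler sequence, this detects equality in $\Omega_P|_X$.
If a $1$-cochain $\omega$ of forms on $P$ restricts to a cocycle on $X$, then
\begin{equation}\label{eq:gamma}
\partial\omega\equiv g_0\,df,\qquad \partial g_0=fh_0,\qquad \gamma[\omega|_X]=[h_0]
\end{equation}
for cochains $g_0$ and $h_0$ whose entries have degrees $-q$ and $-2q$.

Suppose that $b$ is a $2$-cochain of $\cO_P$ with $\partial b=f^2h$.
The class of $b|_X$ in $H^2(\cO_X)\simeq H^3(\cI)$ is $f[h]$.
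If it vanishes, we can write $b=\partial a+fg$, and then
\begin{equation}\label{eq:a}
\partial(da)\equiv db-g\,df,\qquad \partial g=fh.
\end{equation}

(1) Choose $b_0$ with $\partial b_0=f/x$, so that $b_0|_X$ spans $H^2(\cO_X)$, and take $b:=b_0^p$.
Then $[h]=e_1$.
So $fe_1=0$ if and only if $F=0$ on $H^2(\cO_X)$, that is, $\sht(X)\ge2$.
In this case $da|_X$ spans $H^1(B_1)$, since $\delta_1$ sends it to $b_0|_X$.
As $db=0$, its image under $\gamma\iota$ is $-e_1$ by \eqref{eq:a}.

(2) We use the standard lift of the inverse Cartier operator (cf.\ \cite{DI87}),
\[
\zeta\Bigl(\sum a_i\,dx_i\Bigr):=\sum a_i^px_i^{p-1}dx_i.
\]
It satisfies $\zeta(v\,dw)=v^p(w^{p-1}dw-d\Delta(w))$.
Represent $\alpha$ by $\omega$ as in \eqref{eq:gamma}.
By this identity, $\zeta\omega$ is a cochain of closed forms on $P$ with $C(\zeta\omega|_X)=\omega|_X$, and
\[
\partial(\zeta\omega)\equiv g_0^p\,\zeta(df)\equiv-db,\qquad\text{where } b:=\Delta(f)g_0^p.
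\]
Here $\partial b=\Delta(f)f^ph_0^p$, so $[h]=\Theta(\gamma\alpha)$.
The obstruction in $H^2(B_1)$ to lifting $\alpha$ through $C$ is thus $-d[b|_X]$.
Since $F=0$ on $H^2(\cO_X)$, the map $d\colon H^2(\cO_X)\to H^2(B_1)$ is injective.
So the obstruction vanishes if and only if $f[h]=0$.
In this case $\partial(\zeta\omega+da)\equiv-g\,df$ by \eqref{eq:a}, and we take $z:=[(\zeta\omega+da)|_X]$.
\end{proof}

\begin{theorem}\label{thm:formula}
We have $\sht(X)=\inf\{n\ge1\mid r_nv_f\ne0\}$.
If $X$ is supersingular, then $\ns(f)=\tau(X,L)$ is the least $n$ for which $r_1,\ldots,r_n$ are linearly dependent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cech}(1), we may assume that $\sht(X)\ge2$.
We show by induction that
\begin{equation}\label{eq:span}
\gamma(Y_n)=ke_1+\cdots+ke_n\qquad(1\le n<\sht(X)).
\end{equation}
The case $n=1$ is Lemma~\ref{lem:cech}(1).
Assume \eqref{eq:span} for some $n<\sht(X)$; in particular $fe_1=\cdots=fe_n=0$.
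By \eqref{eq:BB} and \eqref{eq:height}, we have $\sht(X)>n+1$ if and only if $C\colon H^1(B_{n+1})\to H^1(B_n)$ is surjective.
By Lemma~\ref{lem:lift} this means that $Y_n\subset CH^1(Z)$, and by Lemma~\ref{lem:cech}(2) that $fe_{n+1}=0$.
When this holds, the same two lemmas give $\gamma(Y_{n+1})=\gamma(Y_1)+\Theta(\gamma(Y_n))$.
This proves \eqref{eq:span} and the formula for the height.

If $X$ is supersingular, then $\gamma\iota$ maps the $n$-dimensional space $H^1(B_n)$ onto $ke_1+\cdots+ke_n$ with kernel $S_n$.
The last assertion follows from Theorems~\ref{thm:ns} and~\ref{thm:main}.
\end{proof}

\begin{example}
Let $p=2$ and $f=x_0^4+x_0x_1^3+x_1x_3^3+x_2^3x_3$.
Then $\Delta(f)$ is the sum of the six products of two distinct terms of $f$.
Writing $\langle abcd\rangle$ for the class of $x_0^{-a}x_1^{-b}x_2^{-c}x_3^{-d}$, we find that $e_1,\ldots,e_9$ are
\begin{gather*}
\langle2222\rangle,\quad\langle3113\rangle,\quad\langle2123\rangle,\quad\langle4112\rangle,\quad\langle4121\rangle,\\
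\langle4211\rangle,\quad\langle3122\rangle,\quad\langle2141\rangle+\langle2213\rangle,\quad0.
\end{gather*}
All of them are killed by $f$, and the first eight are linearly independent.
So $X$ is supersingular with $\tau(X,L)=9$.
Since $X$ contains the line $x_0=x_3=0$, we get $\sigma(X)=9$, in agreement with \cite[Table~1]{TY26}.
\end{example}

\end{document}
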